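\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\temp}[2]{#1[\![#2]\!]_{\mathrm{temp}}}
\newcommand{\wot}{\mathbin{\widehat\otimes}}
\newcommand{\dot}{}
\newcommand{\Lot}{\mathbin{\widehat\otimes}^{\mathbb L}}
\newcommand{\tube}[2]{\mathopen]#1\mathclose[_{#2}}
\newcommand{\Ht}{\mathrm H_{\mathrm{temp}}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\title{Tempered completions and the tempered cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

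\begin{abstract}
Let $\V$ be a complete discrete valuation ring of mixed characteristic with residue field $k$. To a $k$-variety regularly embedded in a smooth formal $\V$-scheme, Bambozzi, Chiarellotto and Vanni attach the de Rham cohomology of a tube whose functions have logarithmic growth. They show that it does not depend on the embedding, and that it is rational crystalline cohomology when the variety is smooth and proper. We give a simpler proof. We obtain the functions on the tube by completing the lattices $\sum_m p^{-nm}I^{p^m-1}$, where $I$ is the ideal of the variety, so that no equations are chosen. Localization and \'etale invariance then follow from flat base change, and the strictness of Koszul complexes from the Artin--Rees lemma. The proof applies to all closed immersions, regular or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Berthelot computes the cohomology of a variety $X$ in characteristic $p$ on its tube in a smooth formal scheme $P$ \cite{Ber}. The choice of $P$ is immaterial because a smooth morphism changes the tube locally by an open polydisk, on which closed forms can be integrated. Integration multiplies the $i$-th coefficient of a series by a number whose absolute value is polynomial in $i$. It therefore preserves the smaller ring of series of logarithmic growth, which are also called tempered. Scholze has proposed to treat these series as the functions on a disk in its own right (see \cite{Sch}).

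Bambozzi, Chiarellotto and Vanni \cite{BCV} develop this idea in ind-Banach geometry. Suppose that $X$ is cut out in the special fiber of $P=\Spf A$ by a regular sequence with liftings $f_1,\dots,f_s$. Their \emph{tempered tube} is the spectrum of
\begin{equation}\label{eq:bcv}
\temp{A_K}{y_1,\dots,y_s}/(y_1-f_1,\dots,y_s-f_s).
\end{equation}
These spectra glue, and the de Rham cohomology of the resulting space is denoted by $\Ht^\bullet(X,P)$. Their main theorem \cite[\S9.3]{BCV} says that these groups are independent of the regular embedding, and that for $X$ smooth and proper
\[
\Ht^\bullet(X,P)\cong \mathrm H^\bullet_{\mathrm{rig}}(X/K)\cong \mathrm H^\bullet_{\mathrm{crys}}(X/W)\otimes_WK .
\]

Most of their proof is a study of the presentation \eqref{eq:bcv}, see \cite[\S5.3, \S8]{BCV}. An estimate for divided differences shows that the tempered disk is open. A division algorithm, which corrects one coefficient at a time by Koszul relations, shows that the ideal is closed and that the algebra injects into the functions on the rigid tube. An estimate for substitutions, combined with this injection, removes the dependence on the $f_i$. We know of no other proof.

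In this article we start from the ideal $I\subset A$ of $X$ instead. We complete $A_K$ with respect to the lattices
\[
L_n=\sum_{m\ge0}p^{-nm}I^{p^m-1}\qquad(n\ge1).
\]
There is now no presentation to change. The module $L_n/pL_n$ is an ordinary quasi-coherent sheaf supported on $X$, which gives \v Cech descent and \'etale invariance at once. The Poincar\'e lemma is an inclusion of lattices. These facts already prove independence of the embedding. To see that the theory is that of \cite{BCV}, we show that this completion is exact and separated, by two applications of the Artin--Rees lemma. The presentation \eqref{eq:bcv} and the openness of the tube then come from completing a Koszul complex of polynomials. The division algorithm and the two estimates are not needed, and neither is the regularity of the embedding.

The device of describing a tube by a bornology built from the powers of an ideal is taken from Corti\~nas, Cuntz, Meyer and Tamme \cite{CCMT1,CCMT2}. They treat rigid cohomology, where denominators of exponential size are allowed, and Lemma \ref{lem:basic}(ii) and (iii) have counterparts in \cite{CCMT2}. Our exactness statement is modelled on that for adic completions. The global scheme of the proof (product embedding, fibration, integration, local liftings) is Berthelot's, and \cite{BCV} follows it too. From \cite{BCV} we use definitions only.

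The article is laid out as follows. Section \ref{sec:not} collects the notation.

In Section \ref{sec:comp} we define the tempered completion of a module along an ideal (Definition \ref{def:T}). We study it under flat base change (Lemma \ref{lem:flat}), and prove that it is exact and separated (Propositions \ref{pro:exact} and \ref{pro:sep}).

In Section \ref{sec:tubes} we identify the tempered completion of $A$ with \eqref{eq:bcv} and show that it defines an open subspace (Proposition \ref{pro:tube}). We then deduce the weak fibration theorem (Theorem \ref{thm:fib}).

In Section \ref{sec:coh} we compute tempered cohomology by a \v Cech complex. We prove that it is independent of the embedding (Theorem \ref{thm:main}) and compare it with rigid and crystalline cohomology (Theorem \ref{thm:comp}).

\section{Notation}\label{sec:not}

The following conventions are in force throughout.

\begin{itemize}
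\item $\V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and residue field $k$. We normalize $|p|=1/p$ and write $M_K=M\otimes_\V K$. We fix a Cohen ring $W\subset\V$ of $k$; for $k$ perfect this is the ring of Witt vectors.

\item A \emph{pair} $(A,I)$ is a Noetherian $\V$-algebra without $p$-torsion together with an ideal. An $A$-module is \emph{admissible} if it is finitely generated and has no $p$-torsion. We put $I_m=I^{p^m-1}$, so that $I_0=A$.

\item $\mathsf{Ind}(\mathsf{Ban}_K)$ is the quasi-abelian category of ind-Banach spaces. Complete bornological spaces form the full subcategory of systems with injective transition maps. A map of complexes of ind-Banach spaces is a quasi-isomorphism if its cone is strictly exact. Cohomology is taken for the left $t$-structure \cite{Schn}.

\item A \emph{lattice} in a $K$-vector space is a $\V$-submodule $L$ which spans it. The corresponding completion is the Banach space $\widehat L_K$ with unit ball $\widehat L=\varprojlim L/p^rL$. A linear map sending $L$ into some $p^{-c}L'$ extends uniquely to the completions, and identities between such maps persist.

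\item For $y=(y_1,\dots,y_s)$, the algebra $\temp Ky$ is the formal colimit over $n$ of the Banach spaces of series $\sum a_\alpha y^\alpha$ with $|a_\alpha|\prod_i(\alpha_i+1)^{-n}\to0$. These spaces are projective, so $\temp Ky$ is flat. For an ind-Banach $K$-algebra $R$ we put $\temp Ry=R\wot_K\temp Ky$.

\item Varieties are separated $k$-schemes of finite type. An \emph{embedding} of a variety $X$ is a closed immersion into the special fiber of a smooth separated $p$-adic formal $\V$-scheme $P$. A morphism of embeddings of $X$ is a map $P'\to P$ inducing the identity of $X$. For $\Spf A$ smooth, $\Omega_A^\bullet$ is the complex of continuous differential forms over $\V$. Recall that an \'etale map of affine formal schemes of finite type, for instance an open immersion, induces a flat map of rings.
\end{itemize}

We shall often use the following fact.
\begin{equation}\label{eq:modp}
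\parbox{0.85\textwidth}{If $L^\bullet$ is a bounded complex of torsion-free $\V$-modules and $L^\bullet/p$ is exact, then $\widehat L^\bullet_K$ is strictly exact.}
\end{equation}
Indeed, each $L^\bullet/p^r$ is exact by d\'evissage. The transition maps are surjective, so the limit is exact. Strictness follows from the open mapping theorem.

\section{Tempered completions}\label{sec:comp}

In this section $(A,I)$ is a pair and $M$ is an admissible $A$-module.

\subsection{Definition and flat base change}

\begin{dfn}\label{def:T}
For $n\ge1$, let $T_n(M,I)$ be the completion of $M_K$ for the lattice
\[
L_n(M,I)=\sum_{m\ge0}p^{-nm}I_mM .
\]
The \emph{tempered completion} $T(M,I)$ of $M$ along $I$ is the ind-Banach space defined by the system $(T_n(M,I))_n$. We omit $I$ when it is understood.
\end{dfn}

The construction is functorial in the module and in the pair. More generally, let $M'$ be an admissible module over a pair $(A',I')$ and let $\varphi\colon M\to M'$ be $\V$-linear. Shifting the index of summation shows that
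\begin{equation}\label{eq:shift}
\varphi(I_{m+c}M)\subset I'_mM'\ \text{ for all } m\quad\Longrightarrow\quad \varphi(L_n(M))\subset p^{-nc}L_n(M').
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] $T(A)$ is an algebra and $T(M)$ is a module over it. If $M$ is projective, then $T(M)=T(A)\otimes_AM$.
\item[(ii)] $T(M,I)$ depends only on the radical of $I+pA$. In particular $T(M,\pi A)=T(M,0)=\widehat M_K$.
\item[(iii)] For $y=(y_1,\dots,y_s)$ we have $T(A[y],(I,y))=\temp{T(A,I)}y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) With $\mu=\max(m,m')$ we have $p^{-nm}I_m\cdot p^{-n'm'}I_{m'}M\subset p^{-(n+n')\mu}I_\mu M$. Hence $L_n(A)L_{n'}(M)\subset L_{n+n'}(M)$. The last assertion holds because $T$ is additive.

(ii) Suppose that $I^r\subset J+pA$, and choose $c$ with $p^c\ge2r$. Then
\[
I_{m+c}\subset(J+pA)^{2(p^m-1)}\subset J_m+p^{p^m-1}A .
\]
Since $p^m-1-nm$ is bounded below, $L_n(M,I)$ lies in a multiple of $L_n(M,J)$. If the radicals agree, we may also exchange $I$ and $J$.

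(iii) Put $m(\alpha)=\lfloor\log_p(|\alpha|+1)\rfloor$. The lattice $E_n=L_n(\V[y],(y))$ is free on the elements $p^{-nm(\alpha)}y^\alpha$. So in its completion $y^\alpha$ has norm $(|\alpha|+1)^{-n}$, up to a factor at most $p^n$. As $|\alpha|+1\le\prod(\alpha_i+1)\le(|\alpha|+1)^s$, we get $T(\V[y],(y))=\temp Ky$. Thus $\temp{T(A,I)}y$ is the system of completions of $A_K[y]$ for the lattices $L_n(A,I)\otimes_\V E_n$. Now
\[
p^nL_n(A[y],(I,y))\subset L_n(A,I)\otimes_\V E_n\subset L_{2n}(A[y],(I,y)).
\]
The first inclusion follows from $(I,y)_{m+1}\subset I_mA[y]+(y)_mA[y]$, and the second from the proof of (i).
\end{proof}

\begin{lem}\label{lem:flat}
Every element of $L_n(M)/p$ is killed by a power of $I$. If $B$ is a flat Noetherian $A$-algebra, then
\[
L_n(B\otimes_AM,IB)/p=B\otimes_A\bigl(L_n(M,I)/p\bigr).
\]
If moreover $A/I\to B/IB$ is bijective, then $T(M,I)\to T(B\otimes_AM,IB)$ is an isomorphism.
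\end{lem}

\begin{proof}
The first assertion follows from $I_{m+1}\cdot p^{-nm}M\subset p^nL_n(M)$. By flatness $L_n(B\otimes_AM)=B\otimes_AL_n(M)$, which gives the second. Under the last hypothesis, $N\to B\otimes_AN$ is bijective whenever $IN=0$. By flatness it is then bijective whenever a power of $I$ kills $N$, and so also for filtered unions of such modules. Apply this to $N=L_n(M)/p$ and use \eqref{eq:modp}.
\end{proof}

\subsection{Exactness and separatedness}

The Artin--Rees lemma gives, for each submodule $N\subset M$, an integer $c$ such that $I^{j+c}M\cap N\subset I^jN$ for all $j$. The exponents of $I_m$ and $I_{m-1}$ differ by $p^m-p^{m-1}$, which eventually exceeds any linear function of $m$. In both proofs below, this lets us absorb the last term of a sum into the preceding one.

\begin{pro}\label{pro:exact}
If $0\to M'\to M\to M''\to0$ is an exact sequence of admissible modules, then $0\to T(M')\to T(M)\to T(M'')\to0$ is strictly exact.
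\end{pro}

\begin{proof}
Fix $n$. The map $L_n(M)\to L_n(M'')$ is surjective with kernel $L_n(M)\cap M'_K$, and this kernel contains $L_n(M')$. By \eqref{eq:modp} it suffices to show that the kernel lies in a multiple of $L_n(M')$. Note that $M\cap M'_K=M'$, since $M''$ has no $p$-torsion.

Put $N=M'+p^nM$, and choose $m_0\ge1$ such that $I_mM\cap N\subset I_{m-1}N$ for $m>m_0$. Let
\[
x=\sum_{m\le r}p^{-nm}x_m\in M'_K,\qquad x_m\in I_mM .
\]
We show by induction on $r$ that $x\in p^{-nm_0}L_n(M')$. If $r\le m_0$, then $x\in p^{-nm_0}M'$. Let $r>m_0$. Then $p^{nr}x\in M'$ and $p^{nr}x\equiv x_r$ modulo $p^nM$, so $x_r\in I_rM\cap N$. Hence $x_r=x'+p^nz$ with $x'\in I_{r-1}M'$ and $z\in I_{r-1}M$. The element $p^{-nr}x'$ lies in $p^{-n}L_n(M')$. The difference $x-p^{-nr}x'\in M'_K$ is a sum of the same form which ends with $p^{-n(r-1)}(x_{r-1}+z)$, so the induction hypothesis applies to it.
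\end{proof}

\begin{pro}\label{pro:sep}
The maps $T_n(M)\to T_{n'}(M)$, for $n\le n'$, are injective. Thus $T(M)$ is a complete bornological space.
\end{pro}

\begin{proof}
Choose $c$ with $I^{j+c}M\cap pM\subset pI^jM$ for all $j$. Since $M$ has no $p$-torsion, iteration gives $I^{j+ce}M\cap p^eM\subset p^eI^jM$. So there is an $m_0$ such that
\begin{equation}\label{eq:AR}
I_mM\cap p^eM\subset p^eI_{m-1}M\qquad(m>m_0,\ 0\le e\le n'm).
\end{equation}
Write $L=L_n(M)$ and $L'=L_{n'}(M)$. We claim that $L$ is closed in $M_K$ for the topology defined by $L'$.

Let $x$ be in the closure, and choose $m_1\ge m_0$ with $x\in p^{-nm_1}M$. Put $e_m=nm$ for $m\le m_1$ and $e_m=n'm$ for $m>m_1$. Since $x\in L+p^{n'm_1}L'$, we can write
\[
x=\sum_{m\le r}p^{-e_m}x_m,\qquad x_m\in I_mM,
\]
and we take $r$ minimal. If $r>m_1$, then $x$ and all the terms but the last lie in $p^{-e_{r-1}}M$, so $x_r\in p^{e_r-e_{r-1}}M$. By \eqref{eq:AR} the last term lies in $p^{-e_{r-1}}I_{r-1}M$, which contradicts minimality. Hence $r\le m_1$ and $x\in L$.

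Now let $(z_i)$ be a sequence in $M_K$ which is Cauchy for $L$ and tends to $0$ for $L'$. Given $e$, we have $z_i-z_j\in p^eL$ for large $i$ and $j$. Letting $j\to\infty$, the claim gives $z_i\in p^eL$. So $(z_i)$ tends to $0$ for $L$.
\end{proof}

\section{Tempered tubes}\label{sec:tubes}

In this section we recover the tubes of \cite[\S8]{BCV} and prove the weak fibration theorem.

\begin{lem}\label{lem:kos}
Let $(A,J)$ be a pair and let $f_1,\dots,f_s\in A$ be arbitrary. The Koszul complex of $y_1-f_1,\dots,y_s-f_s$ on $\temp{T(A,J)}y$ is a strict resolution of $T(A,(J,f))$.
\end{lem}

\begin{proof}
The Koszul complex of the $y_i-f_i$ on $A[y]$ is a finite free resolution of $A$, on which $y_i$ acts as $f_i$. Its syzygies are admissible $A[y]$-modules. Complete it along $(J,y)$, and apply Proposition \ref{pro:exact} and Lemma \ref{lem:basic}(iii).
\end{proof}

Fix an embedding $X\hookrightarrow P$. For an affine open $Q=\Spf A$ of $P$, let $I\subset A$ be the ideal of $X\cap Q$, and put $T(Q)=T(A,I)$.

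We recall the geometric language of \cite[\S5, \S9.1]{BCV}. A map $R\to R'$ of ind-Banach algebras is a \emph{homotopy epimorphism} if multiplication $R'\Lot_RR'\to R'$ is an equivalence. Such maps define the open immersions $\mathfrak S(R')\subset\mathfrak S(R)$ of affine derived analytic spaces, and intersections are given by derived tensor products. Inclusions of affinoid subdomains are examples \cite[Theorem 5.16]{BK}. The generic fiber $P_K$ is glued from the spaces $\mathfrak S(A_K)$.

\begin{pro}\label{pro:tube}
Let $f_1,\dots,f_s\in A$ lift any system of equations for $X\cap Q$ in $Q_k$.
\begin{enumerate}
\item[(i)] $T(Q)$ is the quotient \eqref{eq:bcv}, computed in complete bornological algebras. In particular that quotient is independent of the $f_i$.
\item[(ii)] For an affine open $Q'=\Spf A'\subset Q$ we have $A'_K\Lot_{A_K}T(Q)\simeq T(Q')$.
\item[(iii)] $A_K\to T(Q)$ is a homotopy epimorphism.
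\end{enumerate}
\end{pro}

\begin{proof}
By Lemma \ref{lem:basic}(ii) we have $T(Q)=T(A,(f))$ and $T(A,0)=A_K$. So Lemma \ref{lem:kos}, with $J=0$, resolves $T(Q)$ by the Koszul complex of $y-f$ on $\temp{A_K}y$. In particular $T(Q)$ is the quotient in $\mathsf{Ind}(\mathsf{Ban}_K)$. It is a complete bornological algebra by Proposition \ref{pro:sep}, which gives (i).

The resolution is flat over $A_K$. Hence for any ind-Banach $A_K$-algebra $R$, the object $R\Lot_{A_K}T(Q)$ is the Koszul complex of $y-f$ on $\temp Ry$. Taking $R=A'_K$ and applying Lemma \ref{lem:kos} to $(A',0)$ gives (ii). Taking $R=T(Q)$ and applying it to $(A,(f))$ gives (iii), because the augmentation $y\mapsto f$ is then the multiplication map.
\end{proof}

Thus the $\mathfrak S(T(Q))$ glue to an open subspace $\tube X{P,\mathrm{temp}}$ of $P_K$, in which
\begin{equation}\label{eq:cap}
\mathfrak S(T(Q_1))\cap\mathfrak S(T(Q_2))=\mathfrak S(T(Q_1\cap Q_2)).
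\end{equation}
For a regular embedding this is the tempered tube of \cite{BCV}, by (i).

Let $u\colon P'\to P$ be a smooth morphism of embeddings of $X$. Consider affine opens $Q'=\Spf A'\subset P'$ and $Q=\Spf A\subset P$ with $u(Q')\subset Q$ and $X\cap Q'=X\cap Q$, and let $I'$ and $I$ be the ideals of $X$. We call $Q'\to Q$ a \emph{chart} if there are $x_1,\dots,x_r\in A'$ such that $A\langle x\rangle\to A'$ is \'etale and $I'=(I,x)A'$. A finite intersection of charts is a chart: restrict the $x_i$ from any one of them.

\begin{thm}[Weak fibration theorem]\label{thm:fib}
The variety $X$ is covered by finitely many charts. In a chart, for every admissible $A[x]$-module $M$, the map
\[
T(M,(I,x))\longrightarrow T(A'\otimes_{A[x]}M,I')
\]
is an isomorphism. In particular $T(Q')\cong\temp{T(Q)}{x_1,\dots,x_r}$.
\end{thm}

\begin{proof}
Let $z\in X$. The embedding in $P'$ is a section of the smooth map $P'\times_PX\to X$, so its ideal $\mathcal J$ satisfies $\mathcal J/\mathcal J^2\cong\Omega^1_{P'/P}|_X$. Lift a basis near $z$ to functions $x_i$ on $P'$ that vanish on $X$. By Nakayama's lemma, on some affine neighborhood $Q'_0$ of $z$ the $x_i$ generate $\mathcal J$ and the $dx_i$ form a basis of $\Omega^1_{P'/P}$. We may assume that $u(Q'_0)$ lies in an affine open $Q_0$. Choose an affine open $Q\subset Q_0$ with $z\in X\cap Q\subset Q'_0$. Then $Q'_0\cap u^{-1}(Q)\to Q$ is a chart containing $z$. Finitely many charts suffice since $X$ is quasi-compact.

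In a chart, $A[x]\to A\langle x\rangle\to A'$ is flat and $A[x]/(I,x)=A/I=A'/I'$. So the isomorphism is given by Lemma \ref{lem:flat}. The last assertion follows from Lemma \ref{lem:basic}(iii).
\end{proof}

\section{The tempered cohomology}\label{sec:coh}

In this section we describe the de Rham cohomology of the tempered tube by an explicit complex, and prove the two main results.

\subsection{The de Rham complex of the tube}

Let $X\hookrightarrow P$ be an embedding and $Q=\Spf A\subset P$ an affine open. The Leibniz rule gives $d(I_{m+1}\Omega^q_A)\subset I_m\Omega^{q+1}_A$. By \eqref{eq:shift} we obtain a complex
\[
\DR(Q)=T(\Omega^\bullet_A,I)=T(Q)\otimes_A\Omega_A^\bullet .
\]

\begin{dfn}
Let $\Q=(Q_i)$ be a finite family of affine opens of $P$ covering $X$. We denote by $C(\Q)$ the total alternating \v Cech complex of the complexes $\DR(Q_{i_0}\cap\dots\cap Q_{i_a})$.
\end{dfn}

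\begin{lem}\label{lem:cech}
For any affine open $Q\subset P$, the projection $C(\Q\cup\{Q\})\to C(\Q)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The projection is termwise split. Up to a shift, its kernel is the \v Cech complex of $\DR$ on the opens $Q\cap Q_i$, augmented by $\DR(Q)$. Fix a form degree $q$ and a level $n$, and reduce the corresponding complex of lattices modulo $p$. By Lemma \ref{lem:flat} we get the augmented \v Cech complex of the quasi-coherent sheaf on $\Spec A/p$ attached to $L_n(\Omega^q_A)/p$, and this sheaf is supported on the closed set $X\cap Q$. The affine opens $Q\cap Q_i$ cover that set, so the complex is exact. We conclude by \eqref{eq:modp}.
\end{proof}

So the complexes $C(\Q)$ define a single object $\mathrm R\Gamma_{\mathrm{temp}}(X,P)$ of the derived category. A morphism of embeddings $u\colon P'\to P$ induces a map $u^*$ on these objects, by means of a family in $P'$ that refines $u^{-1}\Q$. Any two refinement maps are homotopic, so $u^*$ is well defined and compatible with composition.

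In \cite[\S9.3]{BCV}, $\Ht^\bullet(X,P)$ is defined as the cohomology over $\tube X{P,\mathrm{temp}}$ of the derived de Rham complex of $P_K$. This complex, which we take Hodge-completed, has graded pieces $\Lambda^q\mathbb L[-q]$, where $\mathbb L$ is the analytic cotangent complex over $K$.

\begin{pro}\label{pro:same}
$\Ht^\bullet(X,P)$ is the cohomology of $\mathrm R\Gamma_{\mathrm{temp}}(X,P)$.
\end{pro}

\begin{proof}
The cotangent complex satisfies base change and transitivity \cite[Proposition 1.2.1.6]{TV}. In particular $\mathbb L_{R'}\simeq R'\Lot_R\mathbb L_R$ for a homotopy epimorphism $R\to R'$. Since $K[t]\to K\langle t\rangle$ is one \cite[Corollary 5.6]{BM}, $\mathbb L_{K\langle t\rangle}$ is free on the $dt_i$.

Locally on $P$ we have $A=\V\langle t_1,\dots,t_a\rangle/(g_1,\dots,g_b)$, where some $b\times b$ minor of the Jacobian matrix is invertible in $A$. The Koszul complex of $g$ on $K\langle t\rangle$ is then a resolution of $A_K$ by Banach spaces, hence a strict one. So $A_K$ is the derived quotient, and $\mathbb L_{A_K}$ is the cone of the Jacobian map $A_K^b\to A_K^a$. This cone is the finite projective module $(\Omega^1_A)_K$.

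By Proposition \ref{pro:tube}(iii), the graded pieces on $\mathfrak S(T(Q))$ are therefore the modules $T(Q)\otimes_A\Omega^q_A$, placed in degree $q$. The differential is bounded and extends the usual one on $(\Omega^\bullet_A)_K$, whose image is dense at each level. So the sections over $\mathfrak S(T(Q))$ form the complex $\DR(Q)$. Descent along the cover by the $\mathfrak S(T(Q_i))$, together with \eqref{eq:cap}, gives $C(\Q)$.
\end{proof}

\subsection{Independence of the embedding}

\begin{thm}\label{thm:main}
Let $X$ be a variety over $k$. For every smooth morphism of embeddings $u\colon P'\to P$ of $X$, the map
\[
u^*\colon\mathrm R\Gamma_{\mathrm{temp}}(X,P)\longrightarrow\mathrm R\Gamma_{\mathrm{temp}}(X,P')
\]
is an isomorphism in the derived category of ind-Banach spaces. Up to canonical isomorphism, $\Ht^\bullet(X,P)$ is independent of the embedding, regular or not. We may thus denote it by $\Ht^\bullet(X)$.
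\end{thm}

\begin{proof}
Compute both sides with a finite cover by charts. Intersections of charts are charts, so it suffices to show that $\DR(Q)\to\DR(Q')$ is a quasi-isomorphism for one chart. Put $B=A[x_1,\dots,x_r]$ and $\Omega_B^\bullet=\Omega_A^\bullet\otimes_\V\Omega^\bullet_{\V[x]}$. Our map factors as
\[
T(\Omega_A^\bullet,I)\longrightarrow T(\Omega_B^\bullet,(I,x))\longrightarrow T(\Omega_{A'}^\bullet,I').
\]
By \'etaleness $\Omega^q_{A'}=A'\otimes_B\Omega^q_B$, so the second arrow is an isomorphism by Theorem \ref{thm:fib}. The first is a homotopy equivalence by Lemma \ref{lem:poinc} below.

Given two embeddings $P_1$ and $P_2$, the product $P_1\times P_2$ is an embedding and both projections are smooth. This gives the isomorphism $(\mathrm{pr}_2^*)^{-1}\mathrm{pr}_1^*$. Passing to triple products shows that these isomorphisms are transitive.
\end{proof}

\begin{lem}[Poincar\'e lemma]\label{lem:poinc}
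With the notation above, $T(\Omega_A^\bullet,I)\to T(\Omega_B^\bullet,(I,x))$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We add one variable at a time. Write $B=B'[x]$, where $x$ now denotes the last variable, and let $J=(J',x)$ be the ideal of $B$, with $J'\subset B'$. We have $\Omega_B^\bullet=\Omega^\bullet_{B'}[x]\oplus dx\wedge\Omega^\bullet_{B'}[x]$. After inverting $p$, let $h$ vanish on the first summand, and put
\[
h(x^i\,dx\wedge\omega)=\frac{x^{i+1}}{i+1}\,\omega\qquad(\omega\in\Omega^\bullet_{B'}).
\]
Then $dh+hd=1-\varepsilon$, where $\varepsilon$ is the retraction onto $\Omega^\bullet_{B'}$ that sets $x=dx=0$. The map $\varepsilon$ is bounded by \eqref{eq:shift}. It remains to prove that $h(L_n)\subset L_{n+1}$.

The ideal $J$ is homogeneous in $x$. So the part of $L_n$ in the second summand is spanned by elements $p^{-nm}x^i\,dx\wedge\omega$ with $x^i\omega\in J_m\Omega_B^\bullet$. Let $p^v$ be the largest power of $p$ dividing $i+1$. Then $i\ge p^v-1$, so $x^i\omega$ also lies in $J_v\Omega_B^\bullet$. With $\mu=\max(m,v)$, the image of our element under $h$ lies in
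\[
p^{-nm-v}J_\mu\Omega_B^\bullet\subset p^{-(n+1)\mu}J_\mu\Omega_B^\bullet\subset L_{n+1}. \qedhere
\]
\end{proof}

\begin{rmk}
The proof that $u^*$ is an isomorphism uses neither Proposition \ref{pro:exact} nor Proposition \ref{pro:sep}. They serve to identify our complex with that of \cite{BCV}. Note also that $\Ht^\bullet(X)=\Ht^\bullet(X_{\mathrm{red}})$, by Lemma \ref{lem:basic}(ii).
\end{rmk}

\subsection{Comparison with crystalline cohomology}

Let $\tube XP$ be the rigid analytic tube, and put $\mathrm R\Gamma_{\mathrm{conv}}(X,P)=\mathrm R\Gamma(\tube XP,\Omega^\bullet)$. For $X$ proper, its cohomology is by definition $\mathrm H^\bullet_{\mathrm{rig}}(X/K)$. We use two theorems of Berthelot.
\begin{enumerate}
\item[(a)] A smooth morphism of embeddings of $X$ induces an isomorphism on $\mathrm R\Gamma_{\mathrm{conv}}$ (\cite[Th\'eor\`eme 1.4]{Ber}, see also \cite[\S6.5]{LS}).
\item[(b)] For $X$ smooth and proper, $\mathrm H^\bullet_{\mathrm{rig}}(X/K)\cong\mathrm H^\bullet_{\mathrm{crys}}(X/W)\otimes_WK$ \cite[Proposition 1.9]{Ber}. In particular these spaces are finite-dimensional.
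\end{enumerate}

\begin{thm}\label{thm:comp}
Let $X$ be a smooth variety with an embedding $P$. There is a natural quasi-isomorphism $\mathrm R\Gamma_{\mathrm{temp}}(X,P)\to\mathrm R\Gamma_{\mathrm{conv}}(X,P)$ of the underlying complexes of $K$-vector spaces. If $X$ is also proper, then
\[
\Ht^\bullet(X)\cong\mathrm H^\bullet_{\mathrm{rig}}(X/K)\cong\mathrm H^\bullet_{\mathrm{crys}}(X/W)\otimes_WK .
\]
If $X$ is the special fiber of a smooth proper $\V$-scheme $\mathcal X$, then $\Ht^\bullet(X)\cong\mathrm H^\bullet_{\mathrm{dR}}(\mathcal X_K/K)$.
\end{thm}

\begin{proof}
Let $Q=\Spf A\subset P$ be an affine open and put $U=X\cap Q$. Let $R$ be the algebra of an affinoid subdomain of $\tube UQ$. The generators of $I$ have spectral norm less than $1$ in $R$, so the image of $I^j$ has norm $O(\rho^j)$ for some $\rho<1$. Hence $L_n(A)$ has bounded image, and $A_K\to R$ extends uniquely to a bounded map $T(Q)\to R$. This gives a map of complexes
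\[
\gamma_Q\colon\DR(Q)\longrightarrow\Gamma(\tube UQ,\Omega^\bullet),
\]
which by uniqueness is natural in $(U,Q)$. The tube $\tube UQ$ is quasi-Stein, so the target computes $\mathrm R\Gamma_{\mathrm{conv}}(U,Q)$ by Kiehl's Theorem B \cite{Kie}. Passing to \v Cech complexes, we obtain the comparison map. It suffices to show that each $\gamma_Q$ is a quasi-isomorphism.

Being smooth and affine, $U$ lifts to a smooth affine formal scheme $\mathfrak U$ \cite[Expos\'e III]{SGA}. Apply Theorem \ref{thm:main} and (a) to the morphisms of embeddings $Q\leftarrow Q\times\mathfrak U\to\mathfrak U$ of $U$. This reduces us to the case $Q=\mathfrak U$. There $I=\pi A$, and $\gamma_Q$ is the identity of $(\Omega^\bullet_A)_K$ by Lemma \ref{lem:basic}(ii).

Suppose that $X$ is proper. By (b), the stated isomorphisms hold for the vector space cohomology of $C=C(\Q)$, which is finite-dimensional. We check that it is also the cohomology for the left $t$-structure. Let $F$ be a complement to the coboundaries in the space $Z^q$ of cocycles. Then $F\oplus C^{q-1}\to Z^q$ is a bounded surjection between countable unions of Banach spaces. Each Banach step of $Z^q$ is the union of the images of its fiber products with the Banach steps of the source. By Baire's theorem and the open mapping theorem, one of these fiber products maps onto it. So the surjection is strict, $Z^q=F\oplus\operatorname{Coim}(d)$, and the cohomology object is $F$.

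Finally, given $\mathcal X$, take its formal completion as $P$. By Lemma \ref{lem:basic}(ii), $C(\Q)$ is the \v Cech--de Rham complex of $P$ tensored with $K$. The theorem on formal functions \cite[4.1.5]{EGA} gives $\mathrm H^\bullet(\mathcal X,\Omega^q)\cong\mathrm H^\bullet(P,\Omega^q)$ for all $q$. The last assertion follows from the Hodge spectral sequences.
\end{proof}

\end{document}
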